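\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title{Aharonov-Bohm origin of nonlinear supersymmetry of
finite-gap systems and its uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Correa, Jakubsk\'y and Plyushchay derived the nonlinear supersymmetry
of the reflectionless P\"oschl-Teller system from the Aharonov-Bohm
effect on AdS${}_2$, and asked for a periodic finite-gap analog. We
construct one. A conformally coupled particle on a three-dimensional
space with two half-integer fluxes reduces to the whole family of
finite-gap associated Lam\'e systems, and their supercharges come
from powers of two first order ladder operators. We also prove the
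converse. If all partial waves of a smooth torus-symmetric system on
$\R\times T^d$ have Lax integrals, then they either coincide up to
energy shifts, or belong to this family or to its P\"oschl-Teller
limit. For a minimally coupled free particle, the only nontrivial
geometry is locally AdS${}_2$ times a flat space.
\end{abstract}

\section{Introduction}

Finite-gap Schr\"odinger operators describe the periodic and soliton
solutions of the Korteweg-de Vries (KdV) hierarchy \cite{GH}, and
supply solvable models of band spectra \cite{AGI}. The best known
examples are the Lam\'e and associated Lam\'e systems
\cite{Ince,TV}, together with their infinite-period limit, the
reflectionless P\"oschl-Teller (RPT) system.

Each of these Hamiltonians commutes with a differential operator of
odd order, which we call a \emph{Lax integral}. With parity as the
grading, this operator generates a hidden bosonized nonlinear
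supersymmetry \cite{CP}. For a suitable pair of Hamiltonians it
splits into a product of two intertwiners, and a tri-supersymmetric
structure appears \cite{CJNP,CJP2}.

Correa, Jakubsk\'y and Plyushchay \cite{CJP} found a geometric source
of these structures in the RPT case. The RPT Hamiltonians are the
partial waves of a particle on AdS${}_2$ with a half-integer
Aharonov-Bohm flux, and the supercharges descend from powers of the
$so(2,1)$ ladder operators. The construction ties every partial wave
to a free particle. Since this is impossible when the spectrum has
gaps, they asked whether any Aharonov-Bohm explanation exists for the
periodic systems. Later work treated the planar Aharonov-Bohm effect
\cite{CFJP} and the transparency of odd-dimensional de Sitter spaces
\cite{LMW}. Recently, Cebrian and Plyushchay \cite{CebP} obtained
general second order supersymmetry by reduction of models with
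fermionic modes on a surface. To our knowledge, the question of
\cite{CJP} has remained unanswered, and it has not been determined
which other geometries can replace AdS${}_2$.

Here we settle both points for scalar systems with torus symmetry.
First, we exhibit a conformally coupled particle in three dimensions
whose partial waves are the associated Lam\'e systems. They have Lax
integrals precisely when both of its fluxes are half-integer. The
supercharges of all orders are then matrix elements of products of
two first order operators, and the result of \cite{CJP} is the
infinite-period case. Second, we show that this example is universal.
We allow any number of angles, any smooth invariant metric and
magnetic field, and any invariant scalar potential, with no
periodicity or decay assumed, and find no other nontrivial family of
partial waves that all have Lax integrals. Third, we prove that
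AdS${}_2$ is singled out by minimal coupling. On a surface, Lax
integrals in infinitely many partial waves already force the
AdS${}_2$ metric.

The one-dimensional intertwiners that we recover, and their algebra,
are known from \cite{Tak,CJP2}. The closest predecessor of our
uniqueness result is a theorem of Veselov \cite{Ves}: a \emph{linear}
space of potentials with a Zariski dense set of finite-gap members
consists of Darboux-Treibich-Verdier potentials or their
degenerations. We borrow his reflection argument. Partial waves,
however, sweep out the image of a quadratic map, which need not be
dense in its linear span. They can then have additional poles whose
strength is independent of the angular momenta. Such poles do occur
when our assumptions are relaxed, and the main work is to exclude
them.

Section 2 prepares the Crum-Darboux transformations in the form we
need, and lists the facts we use about Lax integrals. The
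three-dimensional system is introduced in Section 3, and its
reduction is carried out in Section 4. Section 5 is devoted to
uniqueness. Section 6 contains a summary and some open problems.

\section{Crum-Darboux transformations and finite-gap systems}

We use Jacobi functions of modulus $0<k\leq 1$, with
$k'=\sqrt{1-k^2}$ and quarter periods $K$, $iK'$, and put
\begin{equation}
 u=\dn^2x,\qquad \tilde u=\frac{k'^2}{\dn^2x},\qquad f=\ln\dn x .
\end{equation}
These functions obey
\begin{equation}\label{ident}
 u'^2=4u(1-u)(u-k'^2),\qquad f'^2=1+k'^2-u-\tilde u,\qquad
 f''=\tilde u-u .
\end{equation}
For $k<1$, $u$ is an even elliptic function of order two with periods
$2K$, $2iK'$ and principal part $-(x-iK')^{-2}$, and
$\tilde u(x)=u(x+K)$. For $k=1$ we have $u=\cosh^{-2}x$ and
$\tilde u=0$. The associated Lam\'e Hamiltonian is
\begin{equation}\label{AL}
 H_{j_1,j_2}=-\frac{d^2}{dx^2}-\Big(j_1^2-\frac14\Big)u
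 -\Big(j_2^2-\frac14\Big)\tilde u .
\end{equation}
Its customary parameters are $m=j_1-\frac12$ and $l=j_2-\frac12$.

Let $j_1,j_2$ be real numbers such that $N=j_1+j_2$ is a positive
integer. Introduce the amplitude $\theta$ by
$e^{i\theta}=\cn x+i\sn x$, so that $\partial_x=\dn x\,\partial_\theta$
and $u=1-k^2\sin^2\theta$. From (\ref{ident}) we get
\begin{equation}
 e^{lf}H_{j_1,j_2}e^{-lf}=-u\,\partial_\theta^2
 +\Big(l-\frac12\Big)u_\theta\,\partial_\theta
 -(m+l)(m-l+1)u-l^2(1+k'^2).
\end{equation}
This operator sends $e^{is\theta}$ to a combination of $e^{is\theta}$
and $e^{i(s\pm2)\theta}$. The last two enter with coefficients
$\frac{k^2}{4}(\pm s-m-l)(\pm s+m-l+1)$, which vanish at
$\pm s=N-1$. Let ${\cal P}_t$ be the span of $e^{is\theta}$,
$s=-t,-t+2,\ldots,t$, that is, the space of homogeneous polynomials
of degree $t$ in $\sn x$ and $\cn x$. We see that the $N$-dimensional
space ${\cal V}=e^{-lf}{\cal P}_{N-1}$ is invariant under
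$H_{j_1,j_2}$, cf.\ \cite{Tak,CJP2}. It is the kernel of
\begin{equation}\label{A}
 {\cal A}_{j_1,j_2}=e^{(j_1+\frac12)f}\,
 \prod_{t=1}^{N}\big(\partial_\theta-i(N+1-2t)\big)\,
 e^{(j_2-\frac12)f}.
\end{equation}
As an operator in $x$, this is monic, real, and of parity $(-1)^N$.
Its adjoint with respect to $dx$ is $(-1)^N{\cal A}_{j_2,j_1}$. For
$N=0$ we put ${\cal A}_{j_1,j_2}=1$.

We need a factorization of (\ref{A}) into smooth factors of one
universal form. Consider
\begin{equation}\label{v}
 v=\cn x+ik'\sn x,\qquad |v|=\dn x>0,\qquad
 \frac{v'}{v}=f'+\frac{ik'}{\dn x}\, .
\end{equation}
The spaces ${\cal V}_t=e^{-lf}v^{N-t}{\cal P}_{t-1}$, $t=1,\ldots,N$,
form a complete flag in ${\cal V}$. The Wronskian of ${\cal P}_{t-1}$
with respect to $\theta$ is constant. Hence, up to constant factors,
the Wronskians of the ${\cal V}_t$ with respect to $x$ satisfy
\begin{equation}\label{Wr}
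 {\cal W}_t=\big(e^{-lf}v^{N-t}\big)^t e^{t(t-1)f/2},\qquad
 {\cal W}_t/{\cal W}_{t-1}=e^{(t-1-l)f}v^{N+1-2t}.
\end{equation}
A monic operator with a flag in its kernel is the product of the
factors $\partial_x-(\ln({\cal W}_t/{\cal W}_{t-1}))'$, with $t=1$ on
the right. Using (\ref{v}), we obtain
\begin{equation}\label{fact}
 {\cal A}_{j_1,j_2}={\cal D}_{j_1-N+1,\,j_2-N+1}\ldots
 {\cal D}_{j_1-1,\,j_2-1}{\cal D}_{j_1,j_2},
\end{equation}
\begin{equation}\label{D}
 {\cal D}_{j_1,j_2}=\frac{d}{dx}-\Big(j_1-\frac12\Big)f'
 -i(j_1+j_2-1)\frac{k'}{\dn x}\, .
\end{equation}
It will be essential that (\ref{D}) is of first degree in $j_1$ and
$j_2$.

Now divide ${\cal A}_{j_1,j_2}H_{j_1,j_2}$ on the right by
${\cal A}_{j_1,j_2}$. The remainder has order less than $N$ and
annihilates ${\cal V}$, so it is zero. Comparison of the three
highest coefficients shows that the quotient is
\[
 H_{j_1,j_2}-2(\ln{\cal W}_N)''=H_{j_1,j_2}-(j_1^2-j_2^2)(\tilde u-u)
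 =H_{j_2,j_1}.
\]
This gives the Crum-Darboux relation
\begin{equation}\label{CD}
 {\cal A}_{j_1,j_2}H_{j_1,j_2}=H_{j_2,j_1}{\cal A}_{j_1,j_2}.
\end{equation}

We shall rely on three published facts about an operator
$-d^2/dx^2+U$.

\begin{itemize}
\item[(i)] If it has a Lax integral, then $U$ solves a stationary
equation of the KdV hierarchy \cite{GH}. Once integrated, the
equation has the form
\begin{equation}\label{KdV}
 U^{g+1}=Q[U],
\end{equation}
where $Q$ is a polynomial in $U,U',\ldots,U^{(2g)}$ with constant
coefficients and of total degree at most $g$. Indeed, if $U^{(s)}$ is
given weight $s+2$, all its terms have weight at most $2g+2$, and
$U^{g+1}$ occurs with a nonzero coefficient.

\item[(ii)] In the same case, $U$ and all solutions of the
Schr\"odinger equation, at every energy, are meromorphic in $\C$
\cite{SW,Wei}. By the lemma of Duistermaat and Gr\"unbaum \cite{DG},
at every $a\in\C$ there is then an integer $\nu\geq0$ such that
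\begin{equation}\label{DG}
 U=\frac{\nu(\nu+1)}{(x-a)^2}+\sum_{s\geq0}c_s(x-a)^s,\qquad
 c_s=0\ \ \mbox{for odd } s\leq 2\nu-1 .
\end{equation}

\item[(iii)] Conversely, let $U$ be elliptic, or meromorphic, simply
periodic and bounded at the ends of the period strip. If (\ref{DG})
holds at all its poles, then a Lax integral exists
\cite[Theorem 2.11]{GUW}.
\end{itemize}

\section{Aharonov-Bohm effect with two fluxes}

Consider the space $\R\times S^1\times S^1$, with $2\pi$-periodic
angles $\varphi_1,\varphi_2$, carrying the metric and the gauge
potential
\begin{equation}\label{metric}
 ds^2=dx^2-\frac{d\varphi_1^2}{\dn^2x}-\frac{\dn^2x}{k'^2}\,d\varphi_2^2,
 \qquad A=\alpha_1d\varphi_1+\alpha_2d\varphi_2 ,
\end{equation}
where $0<k<1$. The field strength vanishes, and the constants
$\alpha_a$ are the Aharonov-Bohm fluxes through the two circles. The
radii of the circles, $r_1=e^{-f}$ and $r_2=e^f/k'$, have a constant
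product. In the convention in which a sphere is positively curved,
the scalar curvature is
\begin{equation}\label{curv}
 {\cal R}=-2\Big(\frac{r_1''}{r_1}+\frac{r_2''}{r_2}
 +\frac{r_1'r_2'}{r_1r_2}\Big)=-2f'^2=2(u+\tilde u-1-k'^2).
\end{equation}
As $k\to1$, the second circle becomes infinitely large, and the first
two terms of the metric tend to the AdS${}_2$ metric
$dx^2-\cosh^2x\,d\varphi_1^2$.

\subsection{Classical dynamics and discrete symmetries}

As in \cite{CJP}, the particle is non-relativistic and evolves in an
external time. For mass $1/2$ its Hamiltonian is
\begin{equation}\label{Hcl}
 H=p_x^2-J_1^2u-J_2^2\tilde u,\qquad J_a=p_{\varphi_a}+\alpha_a .
\end{equation}
The $J_a$ are conserved, and the motion is geodesic for any fluxes.
The metric has the discrete isometries
\begin{equation}
 R:\ x\to-x,\qquad S_a:\ \varphi_a\to-\varphi_a,\qquad
 T:\ (x,\varphi_1,\varphi_2)\to(x+K,\varphi_2,\varphi_1).
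\end{equation}
On the angular momenta, $T$ and $S_1S_2T$ act as two commuting
reflections,
\begin{equation}\label{refl}
 T:\ (J_1,J_2)\to(J_2,J_1),\qquad
 S_1S_2T:\ (J_1,J_2)\to(-J_2,-J_1).
\end{equation}
They will take over the role played on AdS${}_2$ by the reversal of
the single angular momentum.

\subsection{Quantization and ladder operators}

Let $\Delta_A$ be the gauge covariant Laplace-Beltrami operator. In
dimension $D$, the conformally covariant operator is
$-\Delta_A+\frac{D-2}{4(D-1)}{\cal R}$. We adopt this quantization
and add a constant:
\begin{equation}\label{Hconf}
 \hat H=-\Delta_A+\frac18{\cal R}+\frac{1+k'^2}{4}\, .
\end{equation}
The volume density is constant, so by (\ref{curv})
\begin{equation}\label{Hq}
 \hat H=-\partial_x^2-\Big(\hat J_1^2-\frac14\Big)u
 -\Big(\hat J_2^2-\frac14\Big)\tilde u,\qquad
 \hat J_a=-i\partial_{\varphi_a}+\alpha_a .
\end{equation}
The conformal value $1/8$ thus produces exactly the two shifts by
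$1/4$ that occur in (\ref{AL}). We write
$|j_1,j_2\rangle=e^{i(n_1\varphi_1+n_2\varphi_2)}$, where
$j_a=n_a+\alpha_a$ and $n_a\in\Z$, and define matrix elements by
averaging over the angles. Then
\begin{equation}
 \langle j_1,j_2|\hat H|j_1,j_2\rangle=H_{j_1,j_2}.
\end{equation}

The reflections (\ref{refl}) both preserve the lattice of eigenvalues
$(j_1,j_2)$ if and only if $\alpha_1\pm\alpha_2\in\Z$. They therefore
survive quantization in two cases only: both fluxes are integer, or
both are half-integer.

Replacing the parameters in (\ref{D}) by operators, we define
\begin{align}
 \hat L_X&=e^{-i(\varphi_1-\varphi_2)}\Big(\partial_x
 -\big(\hat J_1-\tfrac12\big)f'
 -\frac{ik'}{\dn x}\big(\hat J_1-\hat J_2-1\big)\Big),\label{LX}\\
 \hat L_Y&=e^{-i(\varphi_1+\varphi_2)}\Big(\partial_x
 -\big(\hat J_1-\tfrac12\big)f'
 -\frac{ik'}{\dn x}\big(\hat J_1+\hat J_2-1\big)\Big).\label{LY}
\end{align}
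These are smooth differential operators of first order in all three
variables. Their only nonzero matrix elements are
\begin{equation}\label{Lmat}
 \langle j_1-1,j_2+1|\hat L_X|j_1,j_2\rangle={\cal D}_{j_1,-j_2},\qquad
 \langle j_1-1,j_2-1|\hat L_Y|j_1,j_2\rangle={\cal D}_{j_1,j_2}.
\end{equation}
Formulas (\ref{Hq}), (\ref{LX}) and (\ref{LY}) make sense at $k=1$.
There $\hat H$ is the AdS${}_2$ Hamiltonian of \cite{CJP}, and both
ladder operators equal its $so(2,1)$ lowering operator, up to the
factors $-e^{\pm i\varphi_2}$.

\section{Reduction and self-isospectral tri-supersymmetry}

Let both fluxes be half-integer. Since (\ref{AL}) is even in each
$j_a$, and exchanging them amounts to a shift by $K$, it is enough to
take $j_1\geq j_2>0$. Thus $m\geq l\geq0$ are integers. By
(\ref{fact}) and (\ref{Lmat}), the powers of the ladder operators
that connect a sector with its mirror images (\ref{refl}) reduce to
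\begin{align}
 X&\equiv\langle j_2,j_1|\hat L_X^{\,j_1-j_2}|j_1,j_2\rangle
 ={\cal A}_{j_1,-j_2},\label{X}\\
 Y&\equiv\langle -j_2,-j_1|\hat L_Y^{\,j_1+j_2}|j_1,j_2\rangle
 ={\cal A}_{j_1,j_2}.\label{Y}
\end{align}
Their orders are $m-l$ and $m+l+1$. By (\ref{CD}), both intertwine
$H=H_{j_1,j_2}$ with $\tilde H=H_{j_2,j_1}$, which is $H$ translated
by half a period. Performing the two reflections in succession, we
get
\begin{equation}\label{Z}
 Z\equiv\langle -j_1,-j_2|\hat L_Y^{\,j_1+j_2}\hat L_X^{\,j_1-j_2}
 |j_1,j_2\rangle=(-1)^{j_1+j_2}Y^\dagger X,\qquad [Z,H]=0 .
\end{equation}
Its order $2j_1=2m+1$ is odd, so $Z$ is a Lax integral.

The algebra of these operators, found in \cite{CJNP,CJP2}, can be
recovered without computation. A differential operator commuting with
$H$ has a constant leading coefficient. If it is parity-even, its
order is even, and successive subtraction of powers of $H$ shows that
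it is a polynomial in $H$. If it is parity-odd and nonzero, its order
is odd, so it cannot be both real and symmetric. The first remark
applies to $X^\dagger X$ and $Y^\dagger Y$. The second, used for $H$
and $\tilde H$, gives
\begin{equation}
 X^\dagger Y+Y^\dagger X=0,\qquad XY^\dagger+YX^\dagger=0 .
\end{equation}
Moreover, $X^\dagger X=P(H)$ implies $XX^\dagger X=P(\tilde H)X$, and
hence $XX^\dagger=P(\tilde H)$. The same holds for $Y$. The matrices
${\cal H}={\rm diag}(\tilde H,H)$ and
\begin{equation}
 {\cal X}=\begin{pmatrix}0&i^{m-l}X\\ (i^{m-l}X)^\dagger&0\end{pmatrix},
 \qquad
 {\cal Y}=\begin{pmatrix}0&i^{m+l+1}Y\\ (i^{m+l+1}Y)^\dagger&0\end{pmatrix},
 \qquad {\cal Z}={\cal XY}
\end{equation}
therefore commute with each other. The squares of ${\cal X}$,
${\cal Y}$ and ${\cal Z}$ are polynomials in ${\cal H}$ of degrees
$m-l$, $m+l+1$ and $2m+1$. For $m>l$ this is the tri-supersymmetry of
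the self-isospectral pair. In a single sector, the supercharges
$Z_1=iZ$ and $Z_2=iRZ_1$ satisfy
$\{Z_a,Z_b\}=2\delta_{ab}P_{2m+1}(H)$, with $P_{2m+1}$ a polynomial
of degree $2m+1$.

For integer fluxes, (\ref{X})--(\ref{Z}) still hold, but $Z$ is
parity-even and reduces to a polynomial in $H$. In general, condition
(\ref{DG}) at $iK'$ and $K+iK'$ requires $j_1,j_2\in\Z+\frac12$. We
arrive at the answer to the question of \cite{CJP}.

\medskip\noindent
\emph{For $0<k<1$, if both fluxes are half-integer, the partial waves
of (\ref{Hconf}) run through all the finite-gap associated Lam\'e
systems. Their hidden supersymmetry and self-isospectral
tri-supersymmetry are generated by the reductions
(\ref{X})--(\ref{Z}) of the two ladder operators. For any other
fluxes, no partial wave has a Lax integral. At $k=1$, formulas
(\ref{X})--(\ref{Z}) give the RPT supercharges of \cite{CJP}.}
\medskip

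In contrast with the AdS${}_2$ case, the ladder operators are not
conserved for $k<1$. Only their special powers (\ref{X}), (\ref{Y})
intertwine. No other choice could do better. Suppose that a nonzero
differential operator intertwines $H_{j_1,j_2}$ with $H_{j_1',j_2'}$.
Every such operator has a constant leading coefficient, so the monic
one of least order, $\partial_x^N+a_1\partial_x^{N-1}+\ldots$, is
unique. It is therefore $2K$-periodic. The two potentials differ by
$2a_1'$, which has zero mean. Since $u$ and $\tilde u$ have the same
positive mean, we find
\begin{equation}\label{norm}
 j_1'^2+j_2'^2=j_1^2+j_2^2 .
\end{equation}
Along the direction of either ladder, (\ref{norm}) allows only the
mirror images (\ref{refl}). Further, a Fourier component
$e^{ib\cdot\varphi}I_b(x,\partial_x,\hat J)$, $b\neq0$, of a
differential operator commuting with $\hat H$ must vanish in all
sectors off the line $|j+b|=|j|$. Being polynomial in $\hat J$, it
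vanishes identically. Thus for $k<1$ no differential integral of
motion changes the angular momenta.

\section{On the uniqueness of the construction}

We now turn to a general system on $\R\times T^d$, $d\geq1$, with
\begin{equation}\label{gen}
 ds^2=dx^2+g_{ab}(x)d\varphi^ad\varphi^b,\qquad A=A_a(x)d\varphi^a,
 \qquad \hat H=-\Delta_A+\Phi(x).
\end{equation}
All functions are real and smooth on $\R$, and $g_{ab}$ is
nondegenerate, of any signature. The scalar $\Phi$ may include any
curvature coupling. Put $G=\det g^{ab}$. On the wave functions
$|G|^{1/4}e^{in\cdot\varphi}\psi(x)$, $n\in\Z^d$, the Hamiltonian
acts as $H_n=-d^2/dx^2+U_n$, where
\begin{equation}\label{Un}
 U_n=g^{ab}(n_a+A_a)(n_b+A_b)+|G|^{1/4}\big(|G|^{-1/4}\big)''+\Phi .
\end{equation}

We call the system \emph{trivial} if all differences $U_n-U_{n'}$ are
independent of $x$. Any one-dimensional system can be embedded in a
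trivial one, so we assume that some difference $W=U_n-U_{n'}$ is not
constant. We also assume that $H_n$ has a Lax integral for all $n$ in
a set ${\cal N}\subset\Z^d$ which is Zariski dense, meaning that no
nonzero polynomial vanishes on it. Later we take ${\cal N}=\Z^d$.
Shifts and rescalings of $x$, with the corresponding rescaling of the
metric and of the energy, will be used freely.

\subsection{Active and passive poles}

Choose a finite set ${\cal N}_0\subset{\cal N}$ on which no nonzero
polynomial of degree at most two vanishes. By interpolation, every
$U_n$, $n\in\R^d$, is a linear combination of the potentials labelled
by ${\cal N}_0$. By (ii), it is meromorphic, and at each $a\in\C$
\begin{equation}\label{Laur}
 U_n=\frac{q_a(n)-\frac14}{(x-a)^2}+\sum_{s\geq0}c_{a,s}(n)(x-a)^s .
\end{equation}
Here $q_a$ and $c_{a,s}$ are polynomials of degree at most two, and
on ${\cal N}$ the values of $q_a$ have the form $(\nu+\frac12)^2$. We
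call a pole \emph{active} if $q_a$ is not constant, and
\emph{passive} otherwise. Let $P$ be the set of active poles. There
are no poles on $\R$, and reality gives $q_{\bar a}=q_a$.

By (\ref{DG}), for every $t\geq1$ the polynomial
\[
 c_{a,2t-1}(n)\prod_{\nu=0}^{t-1}\Big(q_a(n)-\big(\nu+\tfrac12\big)^2\Big)
\]
vanishes on ${\cal N}$, and hence identically. At an active pole the
product over $\nu$ is a nonzero polynomial. All odd coefficients then
vanish, and, as in \cite{Ves},
\begin{equation}\label{even}
 U_n(2a-x)=U_n(x)\qquad\mbox{for all } n \mbox{ and all } a\in P .
\end{equation}
At a passive pole $b$ with $q_b=(\nu+\frac12)^2$, $\nu\geq1$, we
learn only that every difference $W$ is regular, with
\begin{equation}\label{crit}
 W'(b)=W'''(b)=\ldots=W^{(2\nu-1)}(b)=0 .
\end{equation}

Let $\Lambda$ be the group generated by the differences of points of
$P$. A product of two reflections (\ref{even}) is a translation, so
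$2\Lambda$ consists of periods of all the $U_n$. Since $W$ is not
constant, $\Lambda$ is discrete.

Next we control the growth of the potentials. We use the Nevanlinna
functions ${\sf m}$, ${\sf N}$ and ${\sf T}={\sf m}+{\sf N}$
\cite{Laine}, in the spirit of Eremenko's treatment of autonomous
equations \cite{Er}. Put
${\sf T}(r)=\sum_{n\in{\cal N}_0}{\sf T}(r,U_n)$, and let
${\sf N}_P(r)$ be the integrated counting function of $P$. All
estimates hold as $r\to\infty$ outside a set of finite measure, and
${\sf S}(r)$ stands for $O(\ln r+\ln^+{\sf T}(r))$.

Clunie's lemma \cite{Clunie,Laine} states that a meromorphic solution
of an equation of the form (\ref{KdV}) satisfies
${\sf m}(r,U)=O(\ln r+\ln^+{\sf T}(r,U))$. Hence
${\sf m}(r,U_n)={\sf S}(r)$ for every $n$. The poles of $W$ are
double and lie in $P$, so
${\sf T}(r,W)\leq2{\sf N}_P(r)+{\sf S}(r)$. The first main theorem
and the lemma on the logarithmic derivative give
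\[
 {\sf N}(r,1/W')\leq{\sf T}(r,W')+O(1)\leq2{\sf T}(r,W)+{\sf S}(r).
\]
By (\ref{crit}), all passive poles are zeros of $W'$. Therefore
${\sf N}(r,U_n)\leq10\,{\sf N}_P(r)+{\sf S}(r)$. Summing over
${\cal N}_0$ and absorbing $\ln^+{\sf T}(r)$, we get
\begin{equation}\label{growth}
 {\sf T}(r)=O\big({\sf N}_P(r)+\ln r\big),\qquad
 {\sf m}(r,U_n)=O(\ln r).
\end{equation}
The second estimate follows from the first, because $P$ lies in a
coset of $\Lambda$ and so ${\sf N}_P(r)=O(r^2)$.

If $P$ were empty, all $U_n$ would be rational by (\ref{growth}). A
rational solution of (\ref{KdV}) is bounded at infinity, since
otherwise the left-hand side would grow faster than the right-hand
side. Then $W$ would be entire and bounded, hence constant. So active
poles exist.

\subsection{The lattice of active poles}

For $a\in P$, the group $\Lambda$ contains $a-\bar a\neq0$, so its
rank is one or two. The set $P$ is a union of cosets of $2\Lambda$
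inside $a+\Lambda$, and the polynomial $q$ is the same at all points
of one coset. Both $P$ and $a+\Lambda$ are invariant under complex
conjugation.

Suppose that the rank is one. Then $\Lambda$ is imaginary. Since the
differences of points of $P$ generate it, $P$ contains both cosets of
$2\Lambda$. As $P$ is conjugation invariant and misses $\R$, we can
normalize it to $P=i\pi(\Z+\frac12)$. Conjugation exchanges the two
cosets, so a single polynomial $q$ serves all of $P$. The function
$W+(q(n)-q(n'))\cosh^{-2}x$ is entire. Its proximity function is
$O(\ln r)$, by (\ref{growth}) and because $\tanh x$ is the
logarithmic derivative of a function of finite order. It is thus a
polynomial and, being periodic, a constant.

By (\ref{crit}), passive poles can now lie only in $i\pi\Z$. These
points are images of the regular point $x=0$ under the reflections
(\ref{even}), so there are no passive poles. The same growth argument
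then applies to $U_n+(q(n)-\frac14)\cosh^{-2}x$ and yields
\begin{equation}\label{rank1}
 U_n=-\Big(q(n)-\frac14\Big)\cosh^{-2}x+c(n).
\end{equation}

Suppose that the rank is two. The differences of points of $P$
generate $\Lambda/2\Lambda$, so $P$ contains at least three of the
four cosets. Being conjugation invariant, $\Lambda$ has a least
positive real element $\lambda$, and ${\rm Im}\,\Lambda=\eta\Z$ for
some $\eta>0$. If $a+\Lambda$ contained a real point $x_0$, then
$x_0$ and $x_0+\lambda$ would lie in different cosets, and one of
them would be a real pole. Hence
${\rm Im}(a+\Lambda)=\eta(\Z+\frac12)$. Subtracting from a point of
height $\eta/2$ its conjugate, we get $i\eta\in\Lambda$, so that
$\Lambda=\lambda\Z+i\eta\Z$. Conjugation exchanges the cosets that
differ by $i\eta$. Consequently $P$ contains all four cosets, and
carries only two polynomials $q_1$, $q_2$.

Since $K'/K$ takes all positive values, we can normalize
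$P=iK'+K\Z+2iK'\Z$ with some $0<k<1$. The $U_n$ are elliptic with
periods $2K$ and $4iK'$, and their principal parts at the passive
poles do not depend on $n$. By Liouville's theorem,
\begin{equation}\label{rank2}
 U_n=-\Big(q_1(n)-\frac14\Big)u-\Big(q_2(n)-\frac14\Big)\tilde u
 +V(x)+c(n).
\end{equation}
Here $q_1$ and $q_2$ are not constant, and $V$ is an elliptic
function whose poles are the passive ones. The lines
${\rm Im}\,x\in2K'\Z$ are images of $\R$ under (\ref{even}), and they
make up the set where $u\in[k'^2,1]$. A passive pole $b$ therefore
satisfies
\begin{equation}\label{outside}
 u(b)\notin[k'^2,1]\cup\{0,\infty\},\qquad u'(b)\neq0 .
\end{equation}

\subsection{Flux quantization and absence of passive poles}

Now let ${\cal N}=\Z^d$. Then $4q(n)$ is the square of an odd integer
for every $n\in\Z^d$, where $q$ is any of the above polynomials. Fix
$w\in\Z^d$ and write $q(tw)=q(0)+q^{(1)}(w)t+q^{(2)}(w)t^2$. If
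$q^{(2)}(w)=0$, positivity gives $q^{(1)}(w)=0$. Otherwise we use a
classical argument. The integers $2\sqrt{q((t+1)w)}-2\sqrt{q(tw)}$
converge as $t\to+\infty$, so they are eventually constant, and
$q(tw)$ is the square of a linear function of $t$. In both cases
$q^{(1)}(w)^2=4q(0)q^{(2)}(w)$. Since $q(0)>0$, $q$ is the square of
an affine function, whose values on $\Z^d$ must be half-integers.
Thus
\begin{equation}\label{aff}
 q_i(n)=j_i(n)^2,\qquad j_i(n)=p_i\cdot n+j_i(0),\qquad
 p_i\in\Z^d,\quad j_i(0)\in\Z+\tfrac12 ,
\end{equation}
and likewise for $q$ in (\ref{rank1}). This is the general form of
the half-integer flux condition.

It remains to determine $V$ in (\ref{rank2}). Put
\begin{equation}
 y=\frac{u}{k'},\qquad \sigma=k'+\frac1{k'}>2,\qquad
 h(y)=-y(y^2-\sigma y+1).
\end{equation}
Then $\tilde u=k'/y$, $y'^2=4k'h(y)$ and $y''=2k'h'(y)$. Let $b$ be a
passive pole and $\beta=y(b)$. The condition $W'(b)=0$, imposed on
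all differences, says that $(\beta j_1-j_2)(\beta j_1+j_2)$ does not
depend on $n$. The sum of these two affine factors is not constant,
so one of them vanishes identically:
\begin{equation}\label{prop}
 j_2(n)=\pm\beta j_1(n).
\end{equation}
Hence $\beta$ is real, and $\beta^2$ is the same for all passive
poles.

Modulo $2K$ and $4iK'$, the solutions of $y=\beta$ are $\pm b$ and
$\pm b+2iK'$. The point $\bar b$ is one of them. It is not congruent
to $b$, by (\ref{outside}), nor to $2iK'-b$, because $b+\bar b$ is
real. Conjugation and the reflection $x\to2iK'-x$ therefore permute
the four solutions transitively, and all four have the same value
$\nu=\nu_\beta$. Let $\wp$ have periods $2K$, $2iK'$. Up to additive
constants, we conclude that
\begin{equation}\label{V}
 V=\nu_\beta(\nu_\beta+1)F_\beta+\nu_{-\beta}(\nu_{-\beta}+1)F_{-\beta},
\end{equation}
\begin{equation}\label{F}
 F_\beta=\wp(x-b)+\wp(x+b)
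 =k'\Big(\frac{4h(\beta)}{(y-\beta)^2}+\frac{2h'(\beta)}{y-\beta}\Big),
\end{equation}
where $\nu_{-\beta}$ may be zero. The second form of $F_\beta$
follows by comparing principal parts. Potentials with such additional
pairs of poles were studied by Treibich \cite{Tr}.

Assume first that $\beta^2\neq1$. By (\ref{prop}), a nonconstant
difference $W$ is a nonzero multiple of $(y-\beta)^2/y$ plus a
constant. The coefficient of $(x-b)^3$ in $(y-\beta)^2/y$ is
\[
 \frac{y'(b)}{\beta}\Big(y''(b)-\frac{y'(b)^2}{\beta}\Big)
 =\frac{2k'y'(b)}{\beta}\,(1-\beta^2)\neq0 .
\]
By (\ref{crit}), $\nu_\beta=1$, and similarly
$\epsilon\equiv\nu_{-\beta}\in\{0,1\}$.

We now compute the coefficient $c_{b,1}$ in (\ref{Laur}). The term
$2F_\beta$ contributes $2\wp'(2b)$. Up to additive constants, the
duplication formula gives
\begin{align*}
 4\wp(2x)&=\wp(x-iK')+\wp(x-K-iK')+\wp(x)+\wp(x-K)\\
 &=-u-\tilde u+\frac{k^2}{1-u}+\frac{k^2k'^2}{u-k'^2}
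 =-u-\tilde u+\frac{k'(\sigma^2-4)}{\sigma-y-y^{-1}}\, .
\end{align*}
The quantity $2\wp'(2b)$ is one quarter of the derivative of this
expression at $b$. Its part coming from $-u-\tilde u$ cancels the
contribution of $\frac14(u+\tilde u)$ in (\ref{rank2}). Also,
(\ref{F}) gives
\[
 2\,\frac{dF_{-\beta}}{dy}\Big|_{y=\beta}
 =-k'\Big(\frac{2h(-\beta)}{\beta^3}+\frac{h'(-\beta)}{\beta^2}\Big)
 =k'(1-\beta^{-2}).
\]
Collecting the terms, we obtain
\begin{equation}\label{c1}
 \frac{c_{b,1}}{k'y'(b)}=\frac{q_2}{\beta^2}-q_1+\Big(1-\frac1{\beta^2}\Big)
 \left(\frac{\sigma^2-4}{4(\sigma-\beta-\beta^{-1})^2}+\epsilon\right).
\end{equation}
The first two terms cancel by (\ref{prop}). The last bracket is
strictly positive, because $\sigma>2$ and $\beta$ is real. So
$c_{b,1}\neq0$, which contradicts (\ref{DG}).

There remains $\beta^2=1$. The value $\beta=1$ means $u(b)=k'$ and is
excluded by (\ref{outside}). For $\beta=-1$ we have $b=\pm K/2+iK'$
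and $q_1=q_2$. With $z=x-iK'$, and up to a function of $n$,
\[
 U_n=\big(j_1^2-\tfrac14\big)\big(\wp(z)+\wp(z-K)\big)
 +\nu(\nu+1)\big(\wp(z-\tfrac K2)+\wp(z+\tfrac K2)\big).
\]
This is an associated Lam\'e potential for the rectangular lattice
with periods $K$, $2iK'$. Its second parameter is the constant
$\nu+\frac12$. After a rescaling of $x$ and a change of modulus, it
again has the form (\ref{AL}).

Conversely, every operator (\ref{AL}) with half-integer parameters
has a Lax integral by Section 4. The classification is thus complete.

\medskip\noindent
\emph{All partial waves of a nontrivial system (\ref{gen}) have Lax
integrals if and only if, after a shift and a rescaling of $x$,
\begin{equation}\label{class}
 H_n=H_{j_1(n),\,j_2(n)}+c(n)
\end{equation}
for some modulus $0<k\leq1$, affine functions
$j_1,j_2:\Z^d\to\Z+\frac12$, and constants $c(n)$.}
\medskip

Up to energy shifts, every such family is therefore a subfamily of
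the partial waves of (\ref{Hq}) at half-integer fluxes. However many
angles there are, at most two combinations of the angular momenta
affect the shape of the potential. Parity symmetry was not assumed
but comes out automatically, so the Lax integrals always generate
hidden bosonized supersymmetry.

\subsection{Minimal coupling and rigidity of AdS${}_2$}

Consider a nontrivial system with $\Phi=0$ and constant
$A_a=\alpha_a$. This is a free, minimally coupled particle in the
presence of Aharonov-Bohm fluxes. The $g^{ab}$ are meromorphic, being
the coefficients of the quadratic part of $U_n$. If $G$ has order
$\mu$ at a point $a$, with $\mu<0$ at a pole, then (\ref{Un}) gives
\begin{equation}\label{mu}
 q_a(-\alpha)=\frac{(\mu+2)^2}{16}\, .
\end{equation}

Let first $d=1$, and assume only that ${\cal N}$ is infinite. Here
$U_n=G\,(n+\alpha)^2+U_{-\alpha}$, so $P$ is the set of poles of $G$.
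A zero of $G$ is a passive pole, and by (\ref{mu}) and (\ref{DG}) its
order is a multiple of four.

In the case (\ref{rank2}) we have
$G=\gamma_0+\gamma_1u+\gamma_2\tilde u$ with $\gamma_1\gamma_2\neq0$.
This elliptic function has zeros. At each of them $u$ is a nonzero
root of a quadratic equation, and it lies outside $[k'^2,1]$ because
$G\neq0$ on $\R$. Then $u'\neq0$, and the order of the zero is at
most two, which is a contradiction. In the case (\ref{rank1}) we have
$G=\gamma_0+\gamma_1\cosh^{-2}x$, which has simple zeros unless
$\gamma_0=0$. For $\gamma_0=0$, (\ref{Un}) gives
$q(n)=-\gamma_1(n+\alpha)^2$, so $\gamma_1=-p^2$ with $p>0$. We have
proved the following.

\medskip\noindent
\emph{Let a free, minimally coupled particle with Aharonov-Bohm flux
$\alpha$ move on a surface (\ref{gen}) other than a flat cylinder. If
infinitely many partial waves have Lax integrals, then up to scale
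and a shift of $x$,
\begin{equation}
 ds^2=dx^2-p^{-2}\cosh^2x\,d\varphi^2 .
\end{equation}
The $n$-th wave has a Lax integral precisely when
$p(n+\alpha)\in\Z+\frac12$. All waves do so precisely when the
surface is AdS${}_2/\Z_p$, with $p$ a positive integer, and the flux
$p\alpha$ on the covering AdS${}_2$ is half-integer.}
\medskip

Multi-soliton reflectionless potentials have Lax integrals. The
transparency found in \cite{CJP} therefore characterizes the local
AdS${}_2$ geometry.

Now let $d$ be arbitrary and ${\cal N}=\Z^d$. By (\ref{class}),
\[
 g^{ab}=C^{ab}-p_1^ap_1^b\,u-p_2^ap_2^b\,\tilde u
\]
with a constant matrix $C$. After a shift by $K$ if necessary, we
have $p_1\neq0$. The last two matrices have rank at most one and
$u\tilde u$ is constant, so again
$G=\gamma_0+\gamma_1u+\gamma_2\tilde u$. Since $U_n$ is even in
$n+\alpha$, we have $j_i(-\alpha)=0$ whenever $p_i\neq0$. By
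(\ref{mu}), $G$ has a double pole at $iK'$, and can vanish only at
the poles of $\tilde u$.

If $k<1$, the elliptic function $G$ must vanish somewhere, so
$G=\gamma_1u$. Then (\ref{mu}) gives $j_2(-\alpha)^2=1$. This is
impossible, because $j_2(-\alpha)$ is zero for $p_2\neq0$ and
half-integer for $p_2=0$. Hence $k=1$, and the absence of zeros of
$G$ gives $\gamma_0=\det C=0$. As $g^{ab}$ is nondegenerate, a null
vector $e$ of $C$ has $p_1\cdot e\neq0$. In a basis made of $e$ and
of vectors annihilated by $p_1$, the matrix $g^{ab}$ splits into a
negative multiple of $\cosh^{-2}x$ and a constant block.

\medskip\noindent
\emph{In any dimension, if all partial waves of a nontrivial free,
minimally coupled Aharonov-Bohm system (\ref{gen}) have Lax
integrals, the space is locally AdS${}_2$ times a flat factor.}
\medskip

A scalar term, such as the curvature term in (\ref{Hconf}), is thus
unavoidable in a periodic Aharonov-Bohm model. In two dimensions the
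conformal and minimal couplings coincide. Three is therefore the
lowest dimension in which a conformally coupled model of this kind
exists.

\subsection{Two families with passive poles}

Two examples show that the hypotheses leading to (\ref{class}) cannot
simply be dropped. Take $k=1/3$ and $\beta=\sqrt2$, so that
$\beta k'=4/3$ and $F_\beta$ is real and smooth on $\R$. Consider
\begin{equation}\label{Pell}
 U_n=-n(n+1)(u+2\tilde u)+2F_{\sqrt2}\, .
\end{equation}
Here $q_2/2-q_1=-\frac18$, $\epsilon=0$, and
$\sigma^2-4=(\sigma-\beta-\beta^{-1})^2=\frac1{72}$, so (\ref{c1})
vanishes. The potential is even about its other poles. By (ii) and
(iii), it has a Lax integral exactly when $2n(n+1)=l(l+1)$ for an
integer $l$. This is the Pell equation $(2l+1)^2-2(2n+1)^2=-1$, which
has infinitely many solutions, $n=0,2,14,84,\ldots$. For a general
$\Phi$, infinitely many partial waves are therefore not enough to
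force (\ref{class}).

Next, allow a singularity on the real line, and take $j=n+\frac12$ in
\begin{equation}\label{sing}
 U_n=\frac{j^2-\frac14}{\sinh^2x}-\frac{9j^2-\frac14}{\cosh^2x}
 +\frac{2}{\sinh^2(x-\frac{i\pi}6)}+\frac{2}{\sinh^2(x+\frac{i\pi}6)}\, .
\end{equation}
These are rationally extended P\"oschl-Teller potentials of the type
found in \cite{Quesne}. They are even about $0$ and $i\pi/2$. Since
$4\sinh^{-2}2x=\sinh^{-2}x-\cosh^{-2}x$, the coefficient $c_1$ at
$x=\pm i\pi/6$ equals $j^2(\sinh^{-2}x-9\cosh^{-2}x)'$. It vanishes
because $\tanh^4(i\pi/6)=1/9$. By (iii), every member of (\ref{sing})
has a Lax integral, so smoothness is essential as well.

A remark in \cite{Ves} suggests that Zariski density in a linear
space can be weakened to the condition that the infinitely many
finite-gap members span it. The families (\ref{Pell}) and
(\ref{sing}) show that this cannot be used literally, since their
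poles do not form a shifted lattice. This is why the passive poles
needed a separate analysis.

\section{Discussion and outlook}

The hidden supersymmetry and the self-isospectral tri-supersymmetry
of the associated Lam\'e systems have an Aharonov-Bohm origin. The
parent system is a conformally coupled particle in the geometry
(\ref{metric}) with two half-integer fluxes, and it contains the
AdS${}_2$ model of \cite{CJP} as the case $k=1$. The continuous
$so(2,1)$ symmetry is lost at a finite period. What survives is a
pair of reflections of the lattice of angular momenta. The
supercharges connect mirror sectors, their orders count the ladder
steps between them, and half-integer fluxes make the total number of
steps odd.

Among smooth scalar systems of the form (\ref{gen}), the mechanism
goes no further. The requirement of a Lax integral in every partial
wave fixes both the potentials and the quantization condition
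(\ref{aff}). In particular, a finite-gap or multi-soliton potential
outside the family (\ref{AL}) can be embedded in such a system only
trivially.

Two extensions are left open. The first concerns spaces on which a
circle shrinks to a point. There the full Darboux-Treibich-Verdier
family becomes available, along with families like (\ref{sing}). The
positivity argument after (\ref{c1}) no longer applies, and we have
not classified the possible passive poles. The second concerns
particles with spin, such as those of \cite{CebP}. Their partial
waves are matrix operators, and a classification would have to start
from a matrix version of (\ref{DG}).

\end{document}
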